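# Pinning and Hysteresis in Hard Superconductors: A Derivation of Bean's Critical State Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the overdamped motion of $N$ London vortices in a two-dimensional sample that contains many small parabolic pinning wells and is driven by a slowly varying field. We prove that, as $N\to\infty$ in an explicit parameter regime, the magnetic induction converges to the solution of Bean's critical state model and the viscous losses converge to Bean's rate-independent hysteresis loss. The theorem applies whenever the macroscopic vortex velocity is Lipschitz. This covers discs and convex polygons under positive field cycles of any amplitude, and smooth cross-sections under partial penetration.

## 1 Introduction

Magnetic flux enters a type II superconductor in the form of quantized vortices. In a hard superconductor these are pinned by defects, and the magnetization depends on the history of the applied field. The standard description of this effect is Bean's critical state model [5]. It postulates that the slope of the induction never exceeds a critical current $j_c$, and that flux moves only where this slope is attained, and then downhill.

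The model itself is well understood. It is a variational inequality [16] and a limit of power-law conduction [4]. A closely related equation has been derived from a stochastic sandpile whose rules already contain the critical slope [9]. The derivation of the model from the motion of the vortices, however, has remained open. It is carried out formally in [6]. It is also supported by simulations of overdamped London vortices among parabolic wells, with an unpinned region around the sample serving as a reservoir [17].

Rigorous results treat the two ingredients separately. The emergence of dry friction from viscous motion in an oscillating potential is known for one degree of freedom [1, 13] and for one-dimensional chains [14]. Already for one particle in a planar periodic potential the effective law can be very irregular [12]. The limit of many vortices without pinning is the subject of [7, 18]. With pinning, ground states are described in [2], but these carry no memory. The closest work is that of Duerinckx and Serfaty [8], who derive mean-field equations with pinning and forcing from the Ginzburg–Landau equation. For rapidly oscillating pinning they obtain partial results and leave the expected stick-slip law as an open question.

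Here we derive Bean's model from the vortex dynamics used in the simulations. Let $\lambda$ be the penetration depth and $\tau$ the drag coefficient, in units where the size of the sample and the duration of the experiment are of order one. Let $a$ be the radius of the wells, $b$ their minimal spacing, and $\ell$ the maximal free path between them. We let $N\to\infty$ with

$$
\lambda\ll1,\qquad \tau\ll1,\qquad \kappa:=\frac1{N\lambda^2}\ll1,\qquad a\ll b\le\ell,\tag{1.1}
$$

$$
N\ell^2/a\ll\lambda^4\tau^{5/2}.\tag{1.2}
$$

Conditions (1.1) describe a thick sample, slow driving, overlapping vortex fields and dilute wells. Two vortices repel each other with a force comparable to the pinning force when their distance is of order $\kappa$. Up to powers of the other small parameters, (1.2) says that the free path is shorter than this distance.

The main step is a lower bound on the dissipation: moving a vortex through the sample costs at least $j_c$ per unit length. A vortex driven by a steady subcritical force is soon captured. The difficulty is that the actual force is singular and fluctuates as the other vortices jump. We control these fluctuations by Melnikov's three-point identity [11], whose positivity was applied to many-particle Hardy inequalities in [10]. No separation of the vortices is assumed.

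The dissipation bound is then combined with a modulated energy argument of the kind developed in [7, 18]. As usual for that method, the limiting velocity has to be Lipschitz. We verify this for the classical geometries, but it can fail in others. We also stress that our starting point is the London model and not the Ginzburg–Landau equation.

## 2 The Mathematical Setting

The vortices move on the torus $\mathbb T=\mathbb R^2/\mathbb Z^2$. A difference of two points is identified with its shortest representative. The sample $\Omega$ is a Lipschitz Jordan domain whose closure lies in the open unit square, and $\mathbb T\setminus\overline\Omega$ is the reservoir.

The Green function of $1-\lambda^2\Delta$ on $\mathbb T$ is

$$
G(x)=\frac1{2\pi\lambda^2}\sum_{n\in\mathbb Z^2}K_0\big(|x+n|/\lambda\big).\tag{2.1}
$$

It is positive and has integral one. For distinct positions $x_1,\dots,x_N$, the vortex density, the induction and the interaction energy are

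$$
\mu_N=\frac1N\sum_i\delta_{x_i},\qquad B_N=G*\mu_N,\qquad E_N=\frac1{2N^2}\sum_{i\ne k}G(x_i-x_k).
$$

We write $\langle\,\cdot\,\rangle=N^{-1}\sum_i$ for averages over the vortices.

The *wells* are closed discs of radius $a$ contained in $\Omega$, whose centers are at least $b$ apart. We make one assumption on their arrangement:

**(F)** Every segment of length $\ell$ that lies in $\Omega$, at distance at least $\ell$ from $\partial\Omega$, passes within $a/2$ of a center.

For a fixed $j_c>0$ the pinning potential is

$$
U(x)=\frac{j_c}{2a}\big(|x-p|^2-a^2\big)
$$

in the well with center $p$, and $U=0$ elsewhere. A vortex that lies in no well is called *free*.

The system is driven by a potential $\Phi(t,x)$, $0\le t\le T$, which is independent of $N$, vanishes on $\Omega$, and acts as a piston in the reservoir. We assume that $\Phi$ and its first two spatial derivatives are Lipschitz in $(t,x)$. The equations of motion are

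$$
\tau\dot x_i=F_i-\nabla U(x_i),\qquad F_i=f_i+\nabla\Phi(t,x_i),\qquad f_i=-\frac1N\sum_{k\ne i}\nabla G(x_i-x_k).\tag{2.2}
$$

A solution is a Lipschitz curve that satisfies (2.2) for almost every $t$. On the rim of a well, with outer normal $n$, the symbol $\nabla U$ stands for either of the one-sided values $0$ and $j_cn$.

Local existence follows from [3]: the inclusion $\dot x\in A(x)+g(t,x)$ has a local solution if $g$ is bounded and continuous and $A$ is upper semicontinuous, with nonempty compact values contained in the subdifferential of a convex function. This applies because $j_c|x|^2/2a-U$ is convex on $\mathbb R^2$.

At almost every time spent on a rim we have $\dot x_i\cdot n=0$. The chain rule therefore holds and gives

$$
\Big[E_N+\int(U-\Phi)\,d\mu_N\Big]_0^t+D_N(t)=-\int_0^t\!\!\int\partial_t\Phi\,d\mu_N,
\qquad D_N(t):=\tau\int_0^t\langle|\dot x_i|^2\rangle .\tag{2.3}
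$$

This excludes collisions, so solutions extend to $[0,T]$. Our results hold for every solution.

Bean's model for an applied field $H(t)$ asks for an induction $B$ and a vortex flux $J$ such that

$$
\partial_tB+\operatorname{div}J=0,\quad |\nabla B|\le j_c,\quad -J\cdot\nabla B=j_c|J|\ \text{ in }\Omega,\qquad B=H\ \text{ on }\partial\Omega .\tag{2.4}
$$

The induction is determined by its initial value, since any two solutions satisfy $\frac12\frac d{dt}\int_\Omega(B-B')^2=\int_\Omega(J-J')\cdot\nabla(B-B')\le0$.

**Definition 2.1 (Regular critical state).** Let $u$ be Lipschitz on $[0,T]\times\mathbb T$ and equal to a positive function $H(t)$ in the reservoir. Put $P=u+\Phi$, $B=P_+=\max(P,0)$ and $P_-=\max(-P,0)$, and suppose that $\int B=1$. We call $u$ a *regular critical state* if there is a velocity field $v\in L^\infty(0,T;W^{1,\infty}(\mathbb T))$ such that, almost everywhere,

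$$
|\nabla u|\le j_c\mathbf 1_\Omega,\qquad -v\cdot\nabla u=j_c|v|\,\mathbf 1_\Omega,\tag{2.5}
$$

$$
|\partial_tP+v\cdot\nabla P+B\operatorname{div}v|\le CP_- .\tag{2.6}
$$

Condition (2.6) implies $\partial_tB+\operatorname{div}(Bv)=0$, and is equivalent to this equation if $B>0$ everywhere. Thus $B$ solves (2.4) with $J=Bv$. The negative part of $P$ only serves to continue the profile across a flux front.

## 3 The Main Results

The following theorem is our main result.

**Theorem 3.1 (Convergence to the critical state).** *Assume (1.1), (1.2) and (F), and let $u$ be a regular critical state. Consider solutions of (2.2) whose initial data satisfy*

$$
\mu_N(0)\rightharpoonup B(0),\qquad E_N(0)\to\tfrac12\int B(0)^2 .\tag{3.1}
$$

*Then, uniformly for $t\in[0,T]$,*

$$
\|B_N(t)-B(t)\|_{L^2(\mathbb T)}\to0,\qquad D_N(t)\to j_c\int_0^t\!\!\int_\Omega B|v| .\tag{3.2}
$$

The limit of $D_N$ does not depend on the speed at which a given field history is traversed. By (2.4) it equals $\int_0^t\int_\Omega(H-B)\,\partial_tB$. Over a closed cycle this is the area of the hysteresis loop.

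The next theorem shows that Bean's classical profiles are regular. Let $d(x)=\operatorname{dist}(x,\mathbb T\setminus\Omega)$, and let $H:[0,T]\to(0,1]$ be Lipschitz and piecewise monotone. The upper bound $1$ only reflects the normalization of the total flux. On an interval of monotonicity that starts at $t_0$, define

$$
u(t)=\begin{cases}\max\{u(t_0),\,H(t)-j_cd\}&\text{if $H$ increases},\\ \min\{u(t_0),\,H(t)+j_cd\}&\text{if $H$ decreases}.\end{cases}\tag{3.3}
$$

Fix a smooth probability density $\psi$ supported in the reservoir, and set

$$
\Phi(t,x)=\phi(t)\psi(x),\qquad \phi(t)=1-\int u(t)_+ .\tag{3.4}
$$

On each interval of monotonicity $\phi$ is a strictly decreasing function of $H$, so either may be regarded as the control parameter. Finally, let $r_\Omega$ be the largest $r$ such that every boundary point is touched by a disc of radius $r$ contained in $\Omega$.

**Theorem 3.2 (Classical geometries).** *In each of the following cases $u$ is a regular critical state, so that Theorem 3.1 applies:*

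1. *$\Omega$ is a disc or a convex polygon, and $u(0)=H(0)$;*
2. *$\partial\Omega$ is of class $C^3$, $u(0)=H(0)$, and $\max H-\min H<j_cr_\Omega$;*
3. *$\partial\Omega$ is of class $C^3$, $u(0)=H(0)-j_cd$, and $\max H<j_cr_\Omega$.*

The first two cases describe a sample cooled in a field. The third describes a flux front advancing into a vortex-free core. The proof is in Appendix A.

The microscopic hypotheses are satisfied by typical configurations, as we check in Appendix B. Initial positions drawn independently from $B(0)$ satisfy (3.1) in probability. Randomly placed wells satisfy (F) with $\ell=Cb^2a^{-1}|\log a|$. For such wells an admissible choice of parameters is

$$
\lambda=\tau=a/b=N^{-\epsilon},\qquad b=N^{-1-10\epsilon},\qquad 0<\epsilon<\tfrac12 .
$$

From now on $C$ and $c$ denote positive constants independent of $N$, and all terms $o(1)$ are uniform in $t$.

## 4 Close Encounters

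We first collect some elementary bounds. Since $G>0$, $|U|\le j_ca/2$ and $E_N(0)$ is bounded, (2.3) gives $E_N(t)+D_N(t)\le C$. Moreover $|F_i|\le j_c+\tau|\dot x_i|$. Hence

$$
\int_0^T\langle|\dot x_i|^2\rangle\le\frac C\tau,\qquad \int_0^T\langle|f_i|^2\rangle\le C .\tag{4.1}
$$

The function $K_1(s)-1/s$ is bounded on $(0,\infty)$, and $K_0(s)+K_1(s)/s\le Cs^{-2}$. It follows from (2.1) that

$$
-\nabla G(x)=\frac1{2\pi\lambda^2}\Big(\frac x{|x|^2}+O(\lambda^{-1})\Big),\qquad |\nabla^2G(x)|\le\frac C{\lambda^2|x|^2}.\tag{4.2}
$$

Write $x_{ik}=x_i-x_k$. We measure the crowding around the $i$-th vortex by

$$
M_i=\sum_{k\ne i}|x_{ik}|^{-2}.
$$

**Proposition 4.1 (Average crowding).**

$$
\int_0^T\langle M_i\rangle\,dt\le CN^2\lambda^{-2}.
$$

*Proof.* The point is that the large forces within a cluster cannot all cancel. For three distinct points in the plane, Melnikov's identity [11] reads

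$$
\sum_{\text{cyclic}}\frac{x_{12}\cdot x_{13}}{|x_{12}|^2|x_{13}|^2}=\frac1{2R^2}\ge0,
$$

where $R\in(0,\infty]$ is their circumradius. Let $\chi$ be a Lipschitz function with values in $[0,1]$, supported in a disc of radius $1/5$, and put $\chi_i=\chi(x_i)$. Within this disc the $x_{ik}$ are ordinary planar differences. Expanding the square and discarding the three-point terms, we obtain

$$
\sum_i\chi_i\Big|\sum_{k\ne i}\chi_k\frac{x_{ik}}{|x_{ik}|^2}\Big|^2\ \ge\ \sum_{i\ne k}\frac{\chi_i\chi_k^2}{|x_{ik}|^2}.\tag{4.3}
$$

By $|\chi_k-\chi_i|\le C|x_{ik}|$ and (4.2), the inner sum on the left equals

$$
2\pi\kappa^{-1}\chi_if_i+O(N/\lambda).
$$

Choose a fixed finite family of such cutoffs so that any two points at distance at most $1/20$ lie in a set where one of them equals $1$. The remaining pairs contribute at most $400N^2$ to $\sum_iM_i$. Summing (4.3) over the family gives

$$
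\langle M_i\rangle\le C\kappa^{-2}\langle|f_i|^2\rangle+CN^2\lambda^{-2}.
$$

The claim follows from (4.1) and $\kappa^{-2}=N^2\lambda^4$. ∎

We next show that the force on an uncrowded vortex has controlled variation in time. It is convenient to follow the force and the crowding together, so we set

$$
Z_i=\big(F_i,\ \kappa M_i^{1/2}\big)\in\mathbb R^3 .
$$

**Proposition 4.2 (Variation of the force).** *For every $\Lambda\ge1/\kappa$,*

$$
\int_0^T\big\langle\mathbf 1_{\{M_i\le\Lambda\}}|\dot Z_i|\big\rangle\,dt\le C\kappa\Lambda\tau^{-1/2}.
$$

*Proof.* By (4.2), the regularity of $\Phi$ and the inequality $|x_{ik}|^{-1}\le M_i^{1/2}$,

$$
|\dot Z_i|\le C\kappa\sum_{k\ne i}\frac{|\dot x_i|+|\dot x_k|}{|x_{ik}|^2}+C(1+|\dot x_i|).\tag{4.4}
$$

Fix a time and let $I=\{i:M_i\le\Lambda\}$. We claim that for every $k$, crowded or not,

$$
\sum_{i\in I\setminus\{k\}}|x_{ik}|^{-2}\le5\Lambda .\tag{4.5}
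$$

Indeed, let $m\in I\setminus\{k\}$ minimize $|x_{mk}|$. The term $i=m$ is at most $M_m$. For the other terms $|x_{im}|\le2|x_{ik}|$, so their sum is at most $4M_m$.

Now sum (4.4) over $i\in I$. Using the definition of $I$ for the terms containing $\dot x_i$, and (4.5) for those containing $\dot x_k$, we get

$$
\langle\mathbf 1_{\{i\in I\}}|\dot Z_i|\rangle\le C\kappa\Lambda\big(1+\langle|\dot x_i|\rangle\big).
$$

Integration in time and (4.1) complete the proof. ∎

## 5 Dissipation Lower Bound

We begin with a single vortex under a nearly constant subcritical force.

**Lemma 5.1 (Capture).** *Let $K\subset\Omega$ be compact, with $\operatorname{dist}(K,\partial\Omega)\ge2\ell$. Suppose that on a compact time interval*

$$
|F_i|<j_c,\qquad |F_i-F^0|\le\frac a{8\ell}|F^0|
$$

*for a constant vector $F^0\ne0$. Then the length that the $i$-th vortex travels during this interval while it is free and in $K$ is at most $2\ell$.*

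*Proof.* In the interior of the well centered at $p$ we have

$$
\tau\frac d{dt}|x_i-p|\le|F_i|-\frac{j_c}a|x_i-p|,
$$

and the right side is negative near the rim. A vortex that enters the interior of a well therefore stays there.

Until this happens, $\tau\dot x_i=F_i$ almost everywhere. For otherwise the value $\nabla U=j_cn$ would occur on a rim for a set of times of positive measure, and $\dot x_i\cdot n=0$ would force $F_i\cdot n=j_c$.

Let $y$ be the first position of the vortex in $K$ during the interval, and let $e=F^0/|F^0|$. Before capture, the component of the velocity orthogonal to $e$ is at most $a/7\ell$ times its component along $e$. After advancing by $s\le\ell$ in the direction $e$, the vortex is thus within $a/7$ of $y+se$. By (F), one of these points $y+se$ is within $a/2$ of a center. So the vortex is captured before it has advanced by $\ell$, and its path from $y$ up to capture has length at most $2\ell$. ∎

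For a compact set $K\subset\Omega$ let

$$
L_N(t)=\int_0^t\big\langle|\dot x_i|\,\mathbf 1_{\{x_i\in K,\ x_i\text{ free}\}}\big\rangle .
$$

**Proposition 5.1 (Dry friction).** *For every fixed compact $K\subset\Omega$,*

$$
j_cL_N(t)\le D_N(t)+o(1).
$$

*Proof.* Fix $\delta\in(0,\frac12)$ and put

$$
M=\frac{N^2}{\lambda^2\tau\delta^2},\qquad \omega=\frac{\delta\tau a}{8\ell}.
$$

For large $N$ we have $\omega<\delta j_c$, $\omega\le\kappa M^{1/2}$ and $\kappa M\ge1$. A free vortex satisfies $\tau\dot x_i=F_i$. We distinguish four kinds of times.

(i) *Large force, $|F_i|>(1-\delta)j_c$.* Here $j_c|\dot x_i|\le\tau|\dot x_i|^2/(1-\delta)$. The contribution to $j_cL_N(t)$ is at most $D_N(t)+C\delta$.

(ii) *Very small force, $|F_i|<\delta\tau$.* Here $|\dot x_i|\le\delta$, and the contribution is at most $C\delta$.

(iii) *Crowding, $M_i>M$.* By the Schwarz inequality, (4.1) and Proposition 4.1, the contribution is at most

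$$
C\tau^{-1/2}\Big(\frac{N^2}{\lambda^2M}\Big)^{1/2}=C\delta .
$$

(iv) *The remaining times.* They belong to the closed set

$$
S_i=\{t\in[0,T]:\ \delta\tau\le|F_i|\le(1-\delta)j_c,\ M_i\le M\}.
$$

We cover $S_i$ by successive intervals. Each interval begins at the first point of $S_i$ that is not earlier than the end of the preceding one. It ends when $Z_i$ first differs by $\omega$ from its value at the beginning, or else at $T$, where the construction stops.

By the choice of $\omega$, on each interval we have $M_i\le4M$, and Lemma 5.1 applies with $F^0$ equal to the initial value of $F_i$. Each interval thus contributes a length of at most $2\ell$. On every interval except possibly the last, $Z_i$ has variation at least $\omega$. So the number of intervals is at most

$$
1+\omega^{-1}\int_0^T\mathbf 1_{\{M_i\le4M\}}|\dot Z_i|\,dt .
$$

By Proposition 4.2, the contribution of these times to $L_N$ is at most

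$$
2\ell\Big(1+\frac{C\kappa M}{\omega\tau^{1/2}}\Big)\le2\ell+\frac C{\delta^3}\,\frac{N\ell^2}{a\lambda^4\tau^{5/2}} .
$$

This tends to zero by (1.2), which also implies $\ell\to0$.

Altogether $j_cL_N(t)\le D_N(t)+C\delta+o(1)$, and $\delta$ is arbitrary. ∎

The motion inside the wells is not counted in $L_N$. Because the wells are dilute, it can be removed by a small deformation of the torus.

**Proposition 5.2 (Work of subcritical currents).** *Let $\varphi$ be smooth on $[0,T]\times\mathbb T$, with $|\nabla\varphi|\le j_c$ and $\nabla\varphi=0$ outside a compact subset of $\Omega$. Then*

$$
-\Big[\int\varphi\,d\mu_N\Big]_0^t\le D_N(t)-\int_0^t\!\!\int\partial_t\varphi\,d\mu_N+o(1).
$$

*Proof.* Define $\Pi:\mathbb T\to\mathbb T$ in the disc of radius $b/2$ about each center as the radial map

$$
r\mapsto\frac{(r-a)_+}{1-2a/b},
$$

and as the identity elsewhere. This map collapses each well to its center, moves points by at most $a$, and has Lipschitz constant $1+o(1)$. In particular $\frac d{dt}\Pi(x_i)=0$ at almost every time at which $x_i$ is not free.

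Let $K\subset\Omega$ be a compact neighborhood of the spatial support of $\nabla\varphi$. For large $N$,

$$
\frac d{dt}\varphi(t,\Pi(x_i))\ge(\partial_t\varphi)(t,\Pi(x_i))-(1+o(1))\,j_c|\dot x_i|\,\mathbf 1_{\{x_i\in K,\ x_i\text{ free}\}}.
$$

Integrate in time, average over $i$, and replace $\Pi(x_i)$ by $x_i$ at a cost $O(a)$. The claim follows from Proposition 5.1 and the boundedness of $D_N$. ∎

## 6 Convergence of the Induction

To express the energy and the forces through a field, we smear out the vortices as in Onsager's electrostatic lemma [15] and in [18].

Let $\eta=\kappa\lambda$. Let $\sigma$ be the uniform measure on the disc of radius $\eta$ about the origin, normalized by $\int I_0(|x|/\lambda)\,d\sigma=1$, where $I_0$ is the modified Bessel function. Its mass is $1-O(\kappa^2)$. The mean value property for $1-\lambda^2\Delta$, which takes the place of Newton's theorem, gives

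$$
G*\sigma\le G,\qquad\text{with equality for }|x|>\eta .\tag{6.1}
$$

Consequently $G*\sigma*\sigma\le G$, with equality for $|x|>2\eta$. We put

$$
\nu=\sigma*\mu_N,\qquad h=G*\nu\ge0,\qquad V_N(v)=\langle v(x_i)\cdot f_i\rangle .
$$

**Lemma 6.1 (Smeared field).** *For small $\kappa$ and $\lambda$, every configuration, every Lipschitz function $g$ and every Lipschitz vector field $v$,*

$$
\tfrac12\int\big(h^2+\lambda^2|\nabla h|^2\big)\le E_N+C\kappa|\log\kappa|,\tag{6.2}
$$

$$
\Big|\int gh-\int g\,d\mu_N\Big|\le C(\lambda+\kappa^2)\|g\|_{W^{1,\infty}},\tag{6.3}
$$

$$
\|B_N-h\|_2^2\le C\kappa^2|\log\kappa|^2(\kappa+E_N),\tag{6.4}
$$

$$
\Big|V_N(v)-\tfrac12\int h^2\operatorname{div}v\Big|\le C\|\nabla v\|_\infty\Big(\lambda^2\!\int|\nabla h|^2+\kappa+\frac{E_N}{|\log\kappa|}\Big).\tag{6.5}
$$

*Proof.* The behavior of $K_0$ and $K_1$ at zero and infinity gives

$$
G(x)\le C\lambda^{-2}\log(2+\lambda/|x|),\qquad |x|\,|\nabla G(x)|\le C\lambda^{-2},
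$$

as well as

$$
G(x)\ge c\lambda^{-2}|\log\kappa|\ \text{ for }|x|\le4\eta,\qquad \eta|\nabla G(x)|\le\frac{C\,G(x)}{|\log\kappa|}\ \text{ for }|x|\ge2\eta .\tag{6.6}
$$

The left side of (6.2) equals $\frac12\int h\,d\nu$. By (6.1) the off-diagonal terms add up to at most $E_N$. The diagonal ones contribute $(G*\sigma*\sigma)(0)/2N\le C\kappa|\log\kappa|$.

Estimate (6.3) follows from $\int G=1$ and $\int|x|\,G\le C\lambda$.

For (6.4), the function $q=G-G*\sigma$ satisfies $0\le q\le G\mathbf 1_{\{|x|\le\eta\}}$. Hence $q*q$ vanishes for $|x|>2\eta$ and is bounded by $\|q\|_2^2\le C\lambda^{-2}\kappa^2|\log\kappa|^2$. Since

$$
\|B_N-h\|_2^2=N^{-2}\sum_{i,k}(q*q)(x_{ik}),
$$

the first bound in (6.6) gives the claim.

To prove (6.5) we may assume $\|\nabla v\|_\infty=1$. The kernel

$$
A(x,y)=(v(x)-v(y))\cdot\nabla G(x-y)
$$

is bounded by $C\lambda^{-2}$, and

$$
V_N(v)=-\frac1{2N^2}\sum_{i\ne k}A(x_i,x_k),\qquad -\int v\cdot\nabla h\,d\nu=-\frac12\iint A\,d\nu\,d\nu .
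$$

We compare these expressions pair by pair.

- The diagonal terms of the second expression contribute $O(\kappa)$ in total.
- If $0<|x_{ik}|\le4\eta$, then both $A(x_i,x_k)$ and its smeared version are bounded by $CG(x_{ik})/|\log\kappa|$, by (6.6).
- If $|x_{ik}|>4\eta$, replace $v(x)-v(y)$ by $v(x_i)-v(x_k)$ in the smeared term. By (6.1) the result is exactly $A(x_i,x_k)$. The error is at most $2\eta\,(|\nabla G|*\sigma*\sigma)(x_{ik})$, which is bounded by $CG(x_{ik})/|\log\kappa|$ in view of (6.6) and (6.1).

The two expressions thus differ by at most $C(\kappa+E_N/|\log\kappa|)$. Finally $\nu=h-\lambda^2\Delta h$ with $h\in H^2$, and integration by parts gives

$$
-\int v\cdot\nabla h\,d\nu=\tfrac12\int h^2\operatorname{div}v+\lambda^2\int\Big(\tfrac12|\nabla h|^2\operatorname{div}v-\nabla h\cdot(\nabla v)\nabla h\Big).
$$

This proves (6.5). ∎

**Proof of Theorem 3.1.** Define the modulated energy

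$$
R_N(t)=E_N-\int P\,d\mu_N+\tfrac12\int B^2 .
$$

By (6.2) and (6.3),

$$
Q_N:=\tfrac12\int\big((h-B)^2+\lambda^2|\nabla h|^2\big)+\int P_-h\ \le\ R_N+o(1).\tag{6.7}
$$

By (3.1), $R_N(0)\to0$. We also note that $\|h(t)\|_2\le C$.

*Step 1: the energy inequality.* We want to use Proposition 5.2 with $u$ in place of $\varphi$. By (2.5), $|u-H|\le j_cd$. For $\epsilon>0$ consider

$$
u^\epsilon=H+\operatorname{sgn}(u-H)\,(|u-H|-\epsilon)_+ .
$$

Its spatial gradient is bounded by $j_c$ and vanishes where $d\le\epsilon/j_c$. Mollifying in space and time, we obtain functions $\varphi$ admissible in Proposition 5.2 such that $\varphi\to u$ uniformly and $\partial_t\varphi\to\partial_tu$ in $L^2$.

For fixed $\varphi$, (6.3) allows us to replace $\int\partial_t\varphi\,d\mu_N$ by $\int h\,\partial_t\varphi$. Since $h$ is bounded in $L^2$, we may then let $\varphi\to u$ and obtain

$$
-\Big[\int u\,d\mu_N\Big]_0^t\le D_N(t)-\int_0^t\!\!\int h\,\partial_tu+o(1).
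$$

We add this to (2.3). The dissipation cancels and the pinning energy is $O(a)$. Using (6.3) for $\partial_t\Phi$, we arrive at

$$
R_N(t)\le\int_0^t\!\!\int\big(B\,\partial_tB-h\,\partial_tP\big)+o(1).\tag{6.8}
$$

The continuity equation gives $\int B\,\partial_tB=-\frac12\int B^2\operatorname{div}v$. Together with (2.6) and $h\ge0$, this yields

$$
\int\big(B\,\partial_tB-h\,\partial_tP\big)\le\int h\,v\cdot\nabla P+\tfrac12\int\big(h^2-(h-B)^2\big)\operatorname{div}v+C\int P_-h .
$$

By (6.5) and the boundedness of $E_N$, the right side is at most

$$
\int h\,v\cdot\nabla P+V_N(v)+CQ_N+o(1).\tag{6.9}
$$

*Step 2: the balance of forces.* Since $|\nabla U|\le j_c\mathbf 1_\Omega$, the equations of motion imply

$$
V_N(v)+\int v\cdot\nabla\Phi\,d\mu_N=\langle v(x_i)\cdot F_i\rangle\le j_c\int_\Omega|v|\,d\mu_N+C\tau\langle|\dot x_i|\rangle .
$$

Apply (6.3) to $|v|$ multiplied by a Lipschitz cutoff that equals $1$ on $\overline\Omega$ and is supported in an arbitrarily small neighborhood of it. Because $\|h\|_2\le C$ and $\partial\Omega$ has measure zero, this gives the first inequality in

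$$
j_c\int_\Omega|v|\,d\mu_N\le j_c\int_\Omega|v|\,h+o(1)=-\int h\,v\cdot\nabla u+o(1).
$$

The equality is (2.5). We also apply (6.3) to $v\cdot\nabla\Phi$, and note that $\tau\int_0^T\langle|\dot x_i|\rangle\le C\tau^{1/2}$ by (4.1). The result is

$$
\int_0^t\Big(V_N(v)+\int h\,v\cdot\nabla P\Big)\le o(1).\tag{6.10}
$$

*Step 3: conclusion.* Combining (6.7)–(6.10), we find

$$
Q_N(t)-o(1)\le R_N(t)\le C\int_0^tQ_N+o(1).
$$

By Gronwall's lemma, $Q_N$ and $R_N$ tend to zero uniformly in $t$. With (6.4) this proves the first limit in (3.2).

By (6.3) it also follows that $\mu_N\rightharpoonup B$ and $E_N\to\frac12\int B^2$, uniformly in $t$. We can therefore pass to the limit in (2.3):

$$
D_N(t)\to-\int_0^t\!\!\int(B-\Phi)\,\partial_tB=-\int_0^t\!\!\int Bv\cdot\nabla u=j_c\int_0^t\!\!\int_\Omega B|v| .
$$

This is the second limit in (3.2). ∎

## 7 Conclusions

Starting from a viscous equation of motion for interacting vortices in a pinning potential, we have obtained the critical slope, the memory of the field history and the hysteresis loss of Bean's model. The critical current is the maximal force exerted by a single well.

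Several questions remain. The estimates of Sections 4 and 5 hold for any cross-section, but Section 6 uses a Lipschitz velocity. This can fail at re-entrant corners, or when the moving zone reaches a focal point of the boundary. Reversing the sign of the field would require annihilation of vortices. The sharp rim of the wells is used in Lemma 5.1, and we do not claim that the powers in (1.2) are optimal. A derivation that starts from the Ginzburg–Landau equation, as proposed in [8], is still open.

## Appendix A: Bean's Profiles

Here we prove Theorem 3.2. By (3.3) and induction over the intervals of monotonicity, $u$ is Lipschitz, and $u(t)$ is a $j_c$-Lipschitz function of $d$ that equals $H(t)$ at $d=0$. By (3.4), $\Phi\ge0$ and $\int B=1$.

When $H$ increases, $H(t)-j_cd-u(t_0)$ is a nonincreasing function of $d$. The set where it is positive is therefore a layer $\{d<s\}$ with $s=s(t)$. The decreasing case is analogous. Thus, almost everywhere,

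$$
\partial_tu=\dot H\,\mathbf 1_{\{d<s\}},\qquad \dot H\,\nabla u=-j_c|\dot H|\,\nabla d\ \text{ on }\{d<s\}.\tag{A.1}
$$

In cases 1 and 2 we have $\min H\le u\le\max H$, and we can take $s\le(\max H-\min H)/j_c$.

*The flux in the sample.* We need vector fields $Y_s=m\nabla d$ on $\Omega$, Lipschitz uniformly in $s$, such that $m\ge0$, $m=0$ on $\{d\ge s\}$, and $\operatorname{div}Y_s=-\mathbf 1_{\{d<s\}}$.

For a disc of radius $R$, in coordinates centered at its center, take

$$
Y_s=-\frac12\Big(1-\frac{(R-s)_+^2}{|x|^2}\Big)_+x .
$$

For a convex polygon, write $d=\min_\alpha d_\alpha$, where $d_\alpha$ is the distance to the line through the side $\alpha$, and let $n_\alpha=\nabla d_\alpha$. On the cell $\{d=d_\alpha\}$ take

$$
m=\min\Big\{(s-d_\alpha)_+,\ \min_{\beta\ne\alpha}\frac{d_\beta-d_\alpha}{1-n_\alpha\cdot n_\beta}\Big\}.
$$

Then $n_\alpha\cdot\nabla m=-\mathbf 1_{\{d<s\}}$, and $m$ vanishes on the interfaces between cells. So $Y_s$ is continuous and piecewise affine with bounded slopes.

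For a $C^3$ boundary and $s\le s_0<r_\Omega$, let $k$ be the curvature at the nearest boundary point. Take

$$
m=(s-d)_+\,w,\qquad w=\frac{1-k(s+d)/2}{1-kd},\tag{A.2}
$$

where $d<s$, and $m=0$ elsewhere. The divergence condition follows from $\Delta d=-k/(1-kd)$.

In cases 1 and 2, (A.1) shows that $J=\dot H\,Y_{s(t)}$ satisfies (2.4).

*The flux in the reservoir.* At fixed $t$, the function $\partial_tB=\dot H+\dot\phi\,\psi$ is smooth in the reservoir. Extend it to a smooth function of mean zero on $\mathbb T$ and solve a Poisson equation. This gives a smooth field $J_0$ with $\operatorname{div}J_0=-\partial_tB$ in the reservoir.

Since $\int\partial_tB=0$, the fields $J$ and $J_0$ have the same total flux through $\partial\Omega$. Let $g$ be the Lipschitz field on $\partial\Omega$ defined by $g^\perp=J-J_0$. Its tangential component then has a single-valued primitive $q$ on $\partial\Omega$. Integrating along the shorter boundary arc, whose length is at most $C|x-y|$, we get

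$$
|q(x)-q(y)-g(y)\cdot(x-y)|\le C|x-y|^2,\qquad x,y\in\partial\Omega .
$$

These are the hypotheses of Whitney's extension theorem [19, Ch. VI]. It provides, through a bounded linear operator, an extension $q\in C^{1,1}$ with $\nabla q=g$ on $\partial\Omega$. After a cutoff we may regard $q$ as a function on $\mathbb T$.

Set $J=J_0+\nabla^\perp q$ in the reservoir. Then $J$ is Lipschitz on $\mathbb T$, uniformly in $t$, and $\partial_tB+\operatorname{div}J=0$. In cases 1 and 2 we have $B\ge\min H>0$, so $v=J/B$ satisfies Definition 2.1.

*The flux front.* In case 3 let $H^*(t)=\max_{[0,t]}H$, and fix $s_0$ with $\max H/j_c<s_0<r_\Omega$. Induction in (3.3) gives

$$
\min\{\min H,\ H^*-j_cd\}\le u\le H^*-j_cd .
$$

At times when $H<H^*$, these bounds show that the layer in (A.1) has $s\le\max H/j_c$ and that $u\ge\min H$ on it. The preceding construction then applies with $v=J/\max(B,\min H)$. Where $P<0$, both $v$ and $\partial_tP$ vanish.

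At almost every time when $H=H^*$, we have $u=H-j_cd$ and $\partial_tu=\dot H\ge0$. Put $s=H/j_c$ and

$$
v=\frac{\dot H}{j_c}\,\chi(d)\,w\,\nabla d\quad\text{in }\Omega .
$$

Here $w$ is given by (A.2) for $d<s_0$, where it is positive. The function $\chi$ is a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\max H/j_c]$ and to $0$ beyond $s_0$.

Then $Bv=\dot H\,Y_s$, so (2.6) holds where $P>0$, and $v$ extends to the reservoir as before. Condition (2.5) is immediate. Since $\chi w=1$ at $d=s$, in the region $d>s$ we have

$$
|\partial_tP+v\cdot\nabla P|=\dot H\,|1-\chi w|\le C(d-s)\le CP_- .
$$

This completes the proof. ∎

## Appendix B: Random Configurations

*Initial data.* Let the initial positions be independent with density $B(0)$. The expectation of $E_N(0)$ is at most

$$
\tfrac12\int B(0)\,\big(G*B(0)\big)\le\tfrac12\int B(0)^2 ,
$$

and that of $\int P(0)\,d\mu_N(0)$ equals $\int B(0)^2$. So $R_N(0)$ has nonpositive expectation. Inequality (6.7) holds for every configuration, and hence $Q_N(0)$ and $R_N(0)$ tend to zero in probability. By (6.3), so do the errors in (3.1).

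*Wells.* Take a Poisson process of intensity $b^{-2}$ on $\mathbb T$ and delete every point that has another one within distance $b$. Use as centers the surviving points of $\Omega$ whose distance from $\partial\Omega$ exceeds $a$.

A rectangle with sides $\ell/2$ and $a/4$ contains at least $c\ell/b$ rectangles with sides $b$ and $a/4$ at mutual distances greater than $2b$. Each of these contains a surviving point with probability at least $ca/b$, independently of the others.

By discretizing positions and directions, we find a family of at most $Ca^{-3}$ of the larger rectangles such that the $a/2$-neighborhood of every segment of length $\ell$ contains one of them. Hence (F) fails with probability at most

$$
Ca^{-3}\exp(-c\ell a/b^2).
$$

This tends to zero for $\ell=C'b^2a^{-1}|\log a|$ with $C'$ large enough.
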